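\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}

\begin{document}
\title{\bf The critical dielectric constant in the outflow problem for the compressible Navier-Stokes-Maxwell equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the superposition of a weak boundary layer and a 3-rarefaction wave of arbitrary strength in the outflow problem for the non-isentropic Navier-Stokes-Maxwell equations on the half line. Yao and Zhu proved its stability under an upper bound on the dielectric constant $\ep$ and asked how to remove that bound. We prove that the wave is asymptotically stable in $H^1$ if and only if $\ep\max\{u_*^2,u_+^2\}<1$, where $u_*$ and $u_+$ are the velocities at the two ends of the rarefaction wave. At and above this threshold, arbitrarily small smooth perturbations generate arbitrarily large electromagnetic fields. On the other hand, the wave is stable for every $\ep>0$ if the initial field is small in an exponentially weighted norm. The admissible strength of the boundary layer does not depend on $\ep$.
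\end{abstract}

\tableofcontents

\section{Introduction}

\noindent The planar motion of a viscous, heat-conducting and electrically conducting gas in a transverse electromagnetic field is modelled by the Navier-Stokes-Maxwell equations
\begin{equation}\label{nsm}
\left\{\begin{aligned}
&\rho_t+(\rho u)_x=0,\\
&\rho(u_t+uu_x)+p_x=\mu u_{xx}-Jb,\\
&c_v\rho(\theta_t+u\theta_x)+pu_x=\mu u_x^2+\kappa\theta_{xx}+J^2,\\
&\ep E_t-b_x+J=0,\qquad J:=E+ub,\\
&b_t-E_x=0.
\end{aligned}\right.
\end{equation}
A derivation is given in \cite{YZ}. The unknowns are the density $\rho>0$, the velocity $u$, the temperature $\theta>0$, the electric field $E$ and the magnetic field $b$. The gas is polytropic, so $p=R\rho\theta$ and $c_v=R/(\gamma-1)$ with $R>0$ and $\gamma>1$. The viscosity $\mu$, the heat conductivity $\kappa$ and the dielectric constant $\ep$ are positive constants. We write $U=(\rho,u,\theta)$ and $Z=(E,b)$. The outflow problem on $\R_+=(0,\infty)$ consists of \eqref{nsm} and the conditions
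\begin{gather}
(U,Z)(x,0)=(U_0,Z_0)(x)\to(U_+,0)\quad\text{as }x\to\infty,\label{ic}\\
(u,\theta,\sqrt\ep E-b)(0,t)=(u_-,\theta_-,0),\qquad u_-<0,\quad\theta_->0.\label{bc}
\end{gather}

Let $a=1/\sqrt\ep$ be the speed of light. In the Riemann invariants $f=\frac12(b-\sqrt\ep E)$ and $g=\frac12(b+\sqrt\ep E)$, the Maxwell equations and their boundary condition read
\begin{equation}\label{fg}
f_t+af_x=\frac a2J,\qquad g_t-ag_x=-\frac a2J,\qquad J=(a+u)g-(a-u)f,\qquad f(0,t)=0.
\end{equation}
This is a relaxation system of Jin-Xin type \cite{JX} for the equation $b_t+(ub)_x=0$. Its subcharacteristic condition \cite{Liu} is $|u|<a$.

We recall the earlier work. Global solutions and the limit $\ep\to0$ were studied by Kawashima and Shizuta \cite{KS} in the plane and by Fan and Hu \cite{FH} on an interval. Yu \cite{Yu} recently constructed finite-energy weak solutions of the periodic barotropic problem. For the Cauchy problem, the stability of rarefaction waves was proved in \cite{LYZ,YZr}, and that of their superposition with a contact wave in \cite{YZc}. For incompressible models, Ars\'enio and Saint-Raymond \cite{AS} met the condition that the fluid be slower than light in a weak-strong stability estimate, and left its necessity open.

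When $Z=0$, \eqref{nsm} is the Navier-Stokes system. Matsumura \cite{Ma} classified the expected wave patterns on the half line in the isentropic case. For the full system, Kawashima, Nakamura, Nishibata and Zhu \cite{KNNZ} constructed weak outflow boundary layers and proved their stability, and Qin \cite{Qin} treated their superposition with a rarefaction wave. Large perturbations are considered in \cite{WWZh,WWZo}, and the existence of large layers in \cite{WWY}.

The work closest to ours is that of Yao and Zhu \cite{YZ}. They proved that the superposition of a weak boundary layer and a 3-rarefaction wave is stable for \eqref{nsm}--\eqref{bc} if
\begin{equation}\label{old}
\ep<\frac1{64\beta_1\big(\beta_1+\sqrt{R\gamma\max\{\theta_-,\theta_+\}}\big)},\qquad\beta_1=\max\{|u_-|,|u_+|\},
\end{equation}
and they posed the problem of removing this condition. We know of no later improvement of \eqref{old}. Here we determine the exact range. If $u_*$ is the velocity between the two waves, the critical value is
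\begin{equation}\label{crit}
\ep_c=\frac1{\max\{u_*^2,u_+^2\}}.
\end{equation}
Stability in $H^1$ holds for $\ep<\ep_c$ and fails for $\ep\ge\ep_c$. For exponentially localized fields it holds with no condition on $\ep$.

We now describe the main points of the proof. Yao and Zhu add the relative entropy of the fluid to the field energy obtained with the multiplier $E+\hat ub$, where $\hat u$ is the velocity of the wave. This cancels the cubic term due to the Lorentz force, but leaves no freedom to weight the field energy. We use their identity only at the last step, and first estimate the field by itself. Our multiplier involves the perturbed velocity and density, and its dangerous cubic terms cancel by conservation of mass.

Secondly, the fluid may be faster than light inside the layer even if $\ep<\ep_c$. Near the boundary we use the weight $\exp(-\int_0^x\tilde u)$, which symmetrizes the Maxwell equations for any stationary velocity $\tilde u$. We then join it to the multiplier used far from the boundary.

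Thirdly, for $\ep\ge\ep_c$ we use exponential weights, in the spirit of Sattinger \cite{Sa}. This works for rarefaction waves of any strength because their velocity varies by less than $a$ inside the light cone.

Finally, linearization at a constant state gives no exponential growth when $\ep=\ep_c$. We push the velocity slightly past the speed of light on a long interval, and place in it a pulse so narrow that the fluid hardly reacts while the pulse grows.

\medskip
\noindent\textbf{Notations.} We write $\|\cdot\|$ for the norm of $L^2(\R_+)$, and $\int$ for $\int_{\R_+}\mathrm dx$ when no limits are shown. The sound speed is $c_s(\theta)=\sqrt{R\gamma\theta}$, and $\Theta(\theta)=(\gamma-1)\theta/c_s(\theta)$. Positive constants $c$ and $C$ may depend on $R,\gamma,\mu,\kappa$, on the states $U_*,U_+$, and on the exponent $q$ below. They never depend on time or on the smoothing parameter $\alpha$. In estimates for the field, and in Section \ref{s:inst}, they may also depend on $\ep$ and on the layer.

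\section{Preliminaries and main results}

\noindent Fix states $U_*=(\rho_*,u_*,\theta_*)$ and $U_+=(\rho_+,u_+,\theta_+)$ with positive densities and temperatures and with $u_*<0$. We assume that either $U_*=U_+$, or $U_*$ is joined to $U_+$ by a 3-rarefaction wave with nonnegative speeds:
\begin{equation}\label{R3}
-c_s(\theta_*)\le u_*<u_+,\qquad\rho_*^{1-\gamma}\theta_*=\rho_+^{1-\gamma}\theta_+,\qquad u_*-\frac{2c_s(\theta_*)}{\gamma-1}=u_+-\frac{2c_s(\theta_+)}{\gamma-1}.
\end{equation}

\subsection{Boundary layer}

\noindent A boundary layer is a stationary solution $\tilde U(x)$ of \eqref{nsm} with $Z=0$, $(\tilde u,\tilde\theta)(0)=(u_-,\theta_-)$ and $\tilde U(\infty)=U_*$. Its strength is $\delta=|(u_--u_*,\theta_--\theta_*)|$. We allow $\delta=0$.

\begin{lemma}[{\cite[Proposition 1.1 and Section 2.2]{KNNZ}}]\label{l:layer}
There is $\delta_0\in(0,1]$ such that a boundary layer exists whenever $(u_-,\theta_-)$ belongs to a certain subset of the disc $\{\delta<\delta_0\}$. This subset is the whole disc if $|u_*|>c_s(\theta_*)$, one side of a curve if $|u_*|=c_s(\theta_*)$, and a curve if $|u_*|<c_s(\theta_*)$.

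If $|u_*|\ne c_s(\theta_*)$, then $|\partial_x^j(\tilde U-U_*)|\le C_j\delta e^{-cx}$ for $j\ge0$. If $|u_*|=c_s(\theta_*)$, then, with $z=\delta/(1+\delta x)$ and some function $\tilde\beta(x)\ge0$,
\[
|\partial_x^j(\tilde U-U_*)|\le C_j(z^{j+1}+\delta e^{-cx}),\qquad(\tilde u_x,\tilde\theta_x)=\tilde\beta\,(1,\Theta(\theta_*))+O(z^3+\delta e^{-cx}).
\]
\end{lemma}

We consider only these layers, and take $\delta_0$ small. Put $\tilde\beta=0$ if $|u_*|\ne c_s(\theta_*)$, and let $d(x)=z^3+\delta e^{-cx}$. In all cases,
\begin{gather}
|\tilde U-U_*|\le C\min\{\delta,(1+x)^{-1}\},\qquad\tilde\beta+|\tilde U_x|+|\tilde U_{xx}|\le C(1+x)^{-2},\label{bl1}\\
|\tilde U_x|^2+|\tilde U_{xx}|+|(\tilde u_x,\tilde\theta_x)-\tilde\beta(1,\Theta(\theta_*))|\le Cd,\qquad\int(1+x)d\le C\delta.\label{bl2}
\end{gather}

\subsection{Rarefaction wave}

\noindent Assume \eqref{R3}, and let $U^r(x/t)$ be the centred rarefaction wave of the Euler equations from $U_*$ to $U_+$. We smooth it as in \cite{HQ,YZ}. Fix $q\ge2$, let $0<\alpha\le1$, and set $w_*=u_*+c_s(\theta_*)\ge0$ and $w_+=u_++c_s(\theta_+)$. Let $w$ solve $w_t+ww_x=0$ with initial value
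\[
w_0(x)=w_*+(w_+-w_*)C_q\int_0^{\alpha\max\{x,0\}}y^qe^{-y}\dd y,\qquad C_q^{-1}=\int_0^\infty y^qe^{-y}\dd y.
\]
Define $\bar U(x,t)$ as the state on the 3-rarefaction curve through $U_+$ with $\bar u+c_s(\bar\theta)=w(x,1+t)$. It solves the Euler equations, and $\bar U(0,t)=U_*$. If $U_*=U_+$, we put $\bar U=U^r=U_*$. Throughout the paper,
\[
\tau=t+1/\alpha.
\]

\begin{lemma}\label{l:rare}
The smooth wave has the following properties.
\begin{itemize}
\item[\rm(i)] $\bar\rho_x=\bar\rho\bar u_x/c_s(\bar\theta)$ and $\bar\theta_x=\Theta(\bar\theta)\bar u_x$. Moreover, $|\bar U-U_*|\le C(\bar u-u_*)$, $|\bar U_t|+|\bar U_x|\le C\bar u_x$ and $|\bar U_{xx}|\le C(|\bar u_{xx}|+\bar u_x^2)\le C$.
\item[\rm(ii)] $0\le\bar u_x\le C/\tau$, $\ \bar u-u_*\le C\min\{1,x/\tau\}$, $\ \|\bar u_{xx}\|_{L^1}\le C/\tau$ and $\int_0^\infty\|\bar u_{xx}\|^2\dd t\le C\alpha^2$.
\item[\rm(iii)] $\displaystyle\bar u-u_*\le\frac2{\gamma+1}\,\frac x{1+t}$.
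\item[\rm(iv)] $\sup_{x>0}|\bar U(x,t)-U^r(x/t)|\to0$ as $t\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (iv) are standard; see \cite{HQ} or \cite[Lemma 2.2]{YZ}. On the rarefaction curve, $\bar u-u_*=\frac2{\gamma+1}(w-w_*)$. At $x=y+(1+t)w_0(y)$ we have
\[
w=w_0(y),\qquad w_x=\frac{w_0'}{1+(1+t)w_0'},\qquad w_{xx}=\frac{w_0''}{(1+(1+t)w_0')^3}.
\]
Since $0\le w_0'\le C\alpha$, we get $0\le w_x\le C/\tau$. Since $w_0'$ first increases and then decreases, $\|w_{xx}\|_{L^1}=2\|w_x\|_{L^\infty}$. Changing variables from $x$ to $y$ and integrating in $t$ first gives
\[
\int_0^\infty\|w_{xx}\|^2\dd t\le\frac14\int_0^\infty\frac{(w_0'')^2}{w_0'}\dd y=C\alpha^2.
\]
This proves (ii). If $w>w_*$, then $y>0$, so $w<x/(1+t)$. As $w_*\ge0$, (iii) follows.
\end{proof}

\subsection{Superposition of the boundary layer and rarefaction wave}

\noindent Set
\[
\hat U=\tilde U+\bar U-U_*,\qquad\Phi=(\phi,\psi,\zeta)=U-\hat U,\qquad\Phi_0=\Phi(\cdot,0).
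\]
Initial data are always assumed to be compatible with \eqref{bc}. By a solution on $[0,T]$ we mean one for which $(\Phi,Z)\in C([0,T];H^1)$, $(\psi,\zeta)\in L^2(0,T;H^2)$, and $\rho,\theta$ are bounded away from zero. Recall $\ep_c$ from \eqref{crit}.

\begin{theorem}[Stability]\label{t:stab}
There is $\delta_1\in(0,\delta_0)$, independent of $\ep$, with the following property. For every boundary layer with $\delta\le\delta_1$ and every $\ep>0$, there are constants $K\ge0$, $\nu_1>0$ and $C$, with
\[
K=0\quad\text{if }\ep<\ep_c,
\]
such that if
\begin{equation}\label{small}
\alpha+\|\Phi_0\|_{H^1}+\|e^{Kx}Z_0\|_{H^1}\le\nu_1,
\end{equation}
then \eqref{nsm}--\eqref{bc} has a unique global solution. This solution satisfies
\begin{equation}\label{main}
\sup_{t\ge0}\|(\Phi,Z)\|_{H^1}^2+\int_0^\infty\|(\Phi_t,\Phi_x,Z_t,Z_x,J)\|^2\dd t\le C\big(\|\Phi_0\|_{H^1}^2+\|e^{Kx}Z_0\|_{H^1}^2+\alpha^{1/4}\big)
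\end{equation}
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\sup_{x>0}\Big(|U(x,t)-\tilde U(x)-U^r(x/t)+U_*|+|Z(x,t)|\Big)=0.
\end{equation}
\end{theorem}

For $\ep\ge\ep_c$ the exponential weight can be neither dropped nor replaced by an algebraic one.

\begin{theorem}[Instability]\label{t:inst}
Let $\delta\le\delta_1$ and $\ep\ge\ep_c$. Let $s\ge1$ be an integer, and let $\nu>0$ and $M\ge1$.
\begin{itemize}
\item[\rm(i)] For every sufficiently small $\alpha$ there are $(\Phi_0,Z_0)\in C_c^\infty(\R_+)$ with
\begin{equation}\label{tiny}
\|\Phi_0\|_{H^s}+\|(1+x)^sZ_0\|_{H^s}\le\nu
\end{equation}
and a time $T$ such that the solution exists on $[0,T]$ and $\|Z(T)\|_{L^\infty}\ge M$.
\item[\rm(ii)] If $\ep u_+^2\ge1$, then for every $\alpha\in(0,1]$ there are smooth $(\Phi_0,Z_0)$ satisfying \eqref{tiny} for which no global solution has the property \eqref{conv}.
\end{itemize}
\end{theorem}

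We call the wave \emph{asymptotically stable in $H^1$} if for every $\nu>0$ there is $\nu'>0$ such that $\alpha+\|(\Phi_0,Z_0)\|_{H^1}\le\nu'$ implies global existence, the bound $\sup_t\|(\Phi,Z)\|_{H^1}\le\nu$, and \eqref{conv}. As in \cite{YZ}, the smallness condition includes $\alpha$, because $\hat U$ is only an approximate solution.

\begin{corollary}
For $\delta\le\delta_1$, the wave is asymptotically stable in $H^1$ if and only if $\ep<\ep_c$.
\end{corollary}

\begin{remark}
The cases $U_*=U_+$ and $\delta=0$ give a single boundary layer, with any Mach number, and a single rarefaction wave. Thus all three stability theorems of \cite{YZ} are extended to the sharp range. As $\delta\to0$, the ratio of $\ep_c$ to the bound in \eqref{old} tends to $64(1+c_s(\theta_+)\sqrt{\ep_c})$, which is unbounded for slow flows. The threshold does not involve $u_-$, and Theorem \ref{t:stab} with $K=0$ allows $|u_-|>a$.
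\end{remark}

\begin{remark}
As in \cite{YZ}, the layer is weak. We need this only in the estimates for the fluid. For $\ep\ge\ep_c$ we have not optimized $K$. When $\ep u_+^2<1\le\ep u_*^2$, Theorem \ref{t:inst}(i) disproves stability, but we do not decide whether the solutions that become large eventually return to the wave.
\end{remark}

\section{Proofs of the theorems}

\noindent Let $\hat p=R\hat\rho\hat\theta$. The residual $r=(r_1,r_2,r_3)$ of the composite wave is
\begin{gather*}
r_1=\hat\rho_t+(\hat\rho\hat u)_x,\qquad r_2=\hat\rho(\hat u_t+\hat u\hat u_x)+\hat p_x-\mu\hat u_{xx},\\
r_3=c_v\hat\rho(\hat\theta_t+\hat u\hat\theta_x)+\hat p\hat u_x-\kappa\hat\theta_{xx}-\mu\hat u_x^2.
\end{gather*}
With a dot denoting $\partial_t+u\partial_x$, the perturbation of the fluid satisfies
\begin{equation}\label{pert}
\left\{\begin{aligned}
&\dot\phi+\rho\psi_x=S_1,\\
&\rho\dot\psi+(p-\hat p)_x-\mu\psi_{xx}=S_2-Jb,\\
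&c_v\rho\dot\zeta+p\psi_x-\kappa\zeta_{xx}=S_3+\mu\psi_x^2+2\mu\hat u_x\psi_x+J^2,
\end{aligned}\right.
\end{equation}
and $\psi(0,t)=\zeta(0,t)=0$, where
\begin{gather*}
S_1=-\hat u_x\phi-\hat\rho_x\psi-r_1,\qquad S_2=\frac\phi{\hat\rho}(\hat p_x-\mu\hat u_{xx})-\rho\hat u_x\psi-\frac\rho{\hat\rho}r_2,\\
S_3=-R\rho\hat u_x\zeta-c_v\rho\hat\theta_x\psi-\frac\phi{\hat\rho}(\kappa\hat\theta_{xx}+\mu\hat u_x^2)-\frac\rho{\hat\rho}r_3.
\end{gather*}

Local existence and uniqueness follow, for every $\ep$, from the standard iteration for the fluid (cf.\ \cite{WWZo,YZ}), with \eqref{fg} solved along characteristics. A solution continues as long as $\|(\Phi,Z)\|_{H^1}$ is bounded and $\rho,\theta$ stay away from zero. Since $e^{Kx}Z$ solves a linear system with the same principal part as \eqref{fg}, it remains in $H^1$ if it is so initially. As usual, the estimates for differentiated equations are justified by mollification.

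For a solution on $[0,T]$, define $N=N(T)$ and $F=F(T)$ by
\begin{align*}
N^2&=\sup_{t\le T}\|\Phi\|_{H^1}^2+\int_0^T\|(\Phi_t,\Phi_x,\psi_{xx},\zeta_{xx})\|^2\dd t,\\
F&=\sup_{t\le T}\Big|\int_0^t\!\!\int\psi bJ\dd t'\Big|+\int_0^T(1+\|Z\|_{L^\infty}^2)\|J\|^2\dd t.
\end{align*}
Up to the end of Section \ref{s:high}, $\delta$ and $N\le1$ are so small that $U$ and $\hat U$ lie in a fixed compact subset of $\{\rho>0,\theta>0\}$.

\begin{proposition}[A priori estimates]\label{p:ap}
\leavevmode
\begin{itemize}
\item[\rm(a)] There are $\delta_1,\nu_2>0$ and $C_0\ge1$, independent of $\ep$, such that $\delta\le\delta_1$ and $N\le\nu_2$ imply
\begin{equation}\label{apa}
N^2\le C_0\big(\|\Phi_0\|_{H^1}^2+\alpha^{1/4}+F\big).
\end{equation}
\item[\rm(b)] Fix the layer and $\ep>0$. There are $K\ge0$ and $\nu_3>0$, with $K=0$ if $\ep<\ep_c$, such that $\alpha+N\le\nu_3$ implies
\begin{equation}\label{apb}
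\sup_{t\le T}\|Z\|_{H^1}^2+\int_0^T\|(J,Z_t,Z_x)\|^2\dd t+\sup_{t\le T}\Big|\int_0^t\!\!\int\psi bJ\dd t'\Big|\le C\|e^{Kx}Z_0\|_{H^1}^2.
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:stab}]
Let $\nu_1\le\min\{1,\nu_3/2\}$. As long as $N\le\min\{\nu_2,\nu_3/2\}$, \eqref{apb} gives $F\le C\|e^{Kx}Z_0\|_{H^1}^2$. If $\nu_1$ is small, \eqref{apa} then improves the assumed bound on $N$ by a factor of two. By continuation, the solution is global and \eqref{main} holds.

We use the Sobolev inequality $\|y\|_{L^\infty}^2\le2\|y\|\|y_x\|$. Together with \eqref{main}, it shows that $\|(\Phi,Z)\|_{L^\infty}^4$ is integrable in time, and that
\[
\|(\Phi,Z)(t)-(\Phi,Z)(t')\|_{L^\infty}^2\le C\|(\Phi,Z)(t)-(\Phi,Z)(t')\|\le C|t-t'|^{1/2}.
\]
Hence $\|(\Phi,Z)(t)\|_{L^\infty}\to0$, and \eqref{conv} follows from Lemma \ref{l:rare}(iv).
\end{proof}

The next lemma collects the errors caused by the wave. Put $\beta=\tilde\beta+\bar u_x\ge0$ and
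\[
\mathcal I=\frac{\bar u-u_*}{(1+x)^2}+\frac{\bar u_x}{1+x}+|\bar u_{xx}|+\bar u_x^2,\qquad A=d|\Phi|^2+\mathcal I|\Phi|+\mathcal I^2,\qquad\mathcal A=\int_0^T\!\!\int A\dd t.
\]

\begin{lemma}\label{l:err}
We have $|r|+|r_{1x}|\le C\mathcal I$ and
\begin{gather}
|\hat U_x|^2+|\hat U_{xx}|+|(\hat u_x,\hat\theta_x)-\beta(1,\Theta(\hat\theta))|\le C(d+\mathcal I)\le C,\label{err1}\\
\mathcal A\le C\alpha^{1/4}+C(\delta+N^2)\int_0^T\big(\phi^2(0,t)+\|\Phi_x\|^2\big)\dd t.\label{err2}
\end{gather}
In particular, $S_1^2+S_2^2+S_3^2+|\hat U_x|^2|\Phi|^2\le CA$.
\end{lemma}

\begin{proof}
Subtracting the equations of $\tilde U$ and $\bar U$ from the definition of $r$ gives
\begin{gather*}
|r|\le C\big(|\bar U-U_*||\tilde U_x|+(|\tilde U-U_*|+|\tilde U_x|)\bar u_x+|\bar U_{xx}|+\bar u_x^2\big),\\
r_1=\big((\tilde\rho-\rho_*)(\bar u-u_*)+(\bar\rho-\rho_*)(\tilde u-u_*)\big)_x.
\end{gather*}
All the pointwise bounds now follow from \eqref{bl1}, \eqref{bl2} and Lemma \ref{l:rare}(i).

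The first two terms of $\mathcal I$ have the same integral over $\R_+$, by integration by parts. Lemma \ref{l:rare}(ii) therefore gives $\|\mathcal I\|_{L^1}\le C\tau^{-1}\ln(1+\tau)$ and $\|\mathcal I\|^2\le C\tau^{-2}+C\|\bar u_{xx}\|^2$. By the Sobolev and Young inequalities,
\[
\int\mathcal I|\Phi|\le\|\Phi\|^2\|\Phi_x\|^2+C\|\mathcal I\|_{L^1}^{4/3}\le N^2\|\Phi_x\|^2+C\tau^{-5/4}.
\]
As in \cite{NK}, the bound $|\Phi(x,t)|\le|\phi(0,t)|+\sqrt x\|\Phi_x\|$ and \eqref{bl2} give $\int d|\Phi|^2\le C\delta(\phi^2(0,t)+\|\Phi_x\|^2)$. Integration in time proves \eqref{err2}.
\end{proof}

\subsection{Zero-order energy estimates}

\noindent We begin with the field. For $v\in\R$ define the quadratic forms
\begin{equation}\label{eP}
\begin{aligned}
e_v[Z]&=\tfrac12(\ep E^2+b^2)+\ep vEb=a^{-1}\big((a+v)g^2+(a-v)f^2\big),\\
P_v[Z]&=Eb+\tfrac12v(\ep E^2+b^2)=(a+v)g^2-(a-v)f^2.
\end{aligned}
\end{equation}
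If $|v|<a$, then $e_v$ is positive definite, $|P_v|\le ae_v$, and $P_v=ae_v$ when $f=0$. Suppose that $Z$ solves
\begin{equation}\label{lin}
\ep E_t-b_x+E+\mathsf ub=S,\qquad b_t-E_x=0
\end{equation}
with some velocity $\mathsf u$ and source $S$. Let $m>0$ and $v$ be functions of $(x,t)$. Multiplying the two equations by $m(E+vb)$ and $m(b+\ep vE)$ gives
\begin{equation}\label{id}
(me_v)_t-(mP_v)_x+mD=m(E+vb)S,
\end{equation}
where
\begin{equation}\label{D}
D[Z]=(E+vb)(E+\mathsf ub)+\frac{m_x}mP_v-\frac{m_t}me_v+\frac12v_x(\ep E^2+b^2)-\ep v_tEb.
\end{equation}

We need two multipliers. The one with index $j=1$ will be applied to $Z$, and the one with index $j=0$ to $Z_t$. Put $\Gamma_j=\bar u_x+j|(\phi_t,\phi_x,\psi_t,\psi_x)|$.

\begin{lemma}\label{l:mult}
Fix the layer and $\ep>0$. There are $K\ge0$, with $K=0$ if $\ep<\ep_c$, and functions $W(x,t)$, $\omega(x,t)$ satisfying
\begin{equation}\label{W}
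1\le W\le Ce^{2Kx},\quad W(0,t)=1,\quad|W_t|+|W_x|\le C\omega W,\quad(1+x)^{-3/2}\le\omega\le1,
\end{equation}
such that the following holds if $\alpha+N$ is small. For $j=0,1$ there are $m_j,v_j$ with $cW\le m_j\le CW$ and $|v_j|\le a-c$ for which the form \eqref{D}, with $(m,v,\mathsf u)=(m_j,v_j,\hat u+j\psi)$, satisfies
\begin{equation}\label{Dlow}
D[Z]\ge c\big((E+\mathsf ub)^2+(\omega+\bar u_x)|Z|^2\big)-C(\Gamma_j^2+\tau^{-3/2})|Z|^2\qquad\text{for all }Z\in\R^2.
\end{equation}
Moreover,
\begin{equation}\label{om}
v_j=\bar u+j\psi\quad\text{and}\quad\ep\hat u^2\le1-c\qquad\text{wherever }\omega\ne1.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Constant coefficients.} For real numbers $u,v,k$, let
\begin{align*}
B(u,v,k)&=(E+vb)(E+ub)+kP_v\\
&=(a-v)(a-u-k)f^2+(a+v)(a+u+k)g^2-2(a^2-uv)fg.
\end{align*}
Call $(u,v,k)$ \emph{admissible} if $|v|<a$ and $B(u,v,k)$ is positive definite. This means
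\begin{equation}\label{adm}
|v|<a,\qquad(a^2-uv)^2<(a^2-v^2)\big(a^2-(u+k)^2\big).
\end{equation}
The admissible set is open. It is convex in $v$, since $B$ is affine in $v$. We read off two facts from \eqref{adm}.
\begin{itemize}
\item[(F1)] If $u<0$ and $|u+k|<\min\{a,|u|\}$, then $(u,v,k)$ is admissible for some $v$. Take $v=u$ if $|u|<a$, $v=a^2/u$ if $|u|>a$, and $v$ slightly larger than $-a$ if $u=-a$.
\item[(F2)] If $(u,v,k)$ is admissible, so is $(u,v,-u)$. For $u<0$, the latter is admissible exactly when $\underline v(u)<v<0$, where $\underline v(u)=2a^2u/(a^2+u^2)$.
\end{itemize}

\textbf{Step 2: Choice of the multipliers.} Let $a'=\frac{\gamma+3}4a$, so that $a'>a$ and $\frac{2a'}{\gamma+1}<a$. Set
\[
I=[u_*,u_1],\qquad u_1=\begin{cases}u_+&\text{if }\ep<\ep_c,\\[1mm] u_*+\frac{2a'}{\gamma+1}&\text{if }\ep\ge\ep_c.\end{cases}
\]
If $\ep<\ep_c$, then $\bar u\in I$ everywhere. If $\ep\ge\ep_c$, then $\bar u\in I$ for $x\le a't$, by Lemma \ref{l:rare}(iii). We choose a smooth function $V$ on $\R$ with $\sup|V|<a$, and a function $k_\infty>0$, as follows.

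\emph{Case A: $u_*>-a$.} Here $I\subset(-a,a)$. Take $V(u)=u$ near $I$, and $k_\infty(x)=(1+x)^{-3/2}$.

\emph{Case B: $u_*\le-a$.} Here $\ep\ge\ep_c$ and $u_1<0$. Take $k_\infty=-u_1$. For $u\in I$ we have $|u+k_\infty|=u_1-u<\min\{a,|u|\}$. By (F1), convexity in $v$ and a partition of unity, we can choose $V$ so that $(u,V(u),k_\infty)$ is admissible for all $u\in I$.

In both cases $v_*=V(u_*)$ satisfies $\underline v(u_*)<v_*<0$, by (F1) and (F2). The function $\tilde u$ takes values in a compact subset of $(-\infty,0)$ and tends to $u_*$. Hence there are $\chi_0\in(0,1)$ and $x_0>0$ such that
\[
\chi_0v_*-\underline v(\tilde u(x))\ge c\quad(x\ge0),\qquad v_*-\underline v(\tilde u(x))\ge c\quad(x\ge x_0).
\]
By (F2) and compactness, there is $c_0>0$ such that
\begin{equation}\label{near}
B\big(\tilde u(x),\chi(x)v_*,-\tilde u(x)\big)\ge4c_0|Z|^2\qquad(x\ge0)
\end{equation}
for every function $\chi$ with values in $[\chi_0,1]$ that equals $\chi_0$ on $[0,x_0]$. Fix a smooth such $\chi$ with $a(1+\ep)|\chi'|\le c_0$ that equals $1$ on some half line $[x_1,\infty)$.

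Let $x_2\ge x_1$ and $\Lambda\ge0$ be constants to be chosen, with $\Lambda=0$ if $\ep<\ep_c$. Put $k=-\tilde u$ on $[0,x_2]$ and $k=k_\infty$ on $(x_2,\infty)$. With $\check u=\bar u+j\psi$ and $\check\rho=\bar\rho+j\phi$, define
\begin{equation}\label{mult}
W=\exp\Big(\int_0^xk(y)\dd y+\Lambda(x-a't)_+\Big),\qquad v_j=\chi V(\check u),\qquad m_j=\frac{W\bar\rho}{\check\rho\,(1-\ep V(\check u)^2)}.
\end{equation}
Let $\Omega=\{x>x_2\}$ if $\ep<\ep_c$, and $\Omega=\{x_2<x<a't\}$ if $\ep\ge\ep_c$. Thus $\bar u\in I$ on $\Omega$. Put $\omega=(1+x)^{-3/2}$ on $\Omega$ in Case A, and $\omega=1$ otherwise. Then \eqref{W} holds with $2K=\Lambda$ in Case A and $2K=\Lambda-u_1$ in Case B. The bounds on $m_j$ and $v_j$ are clear. Also \eqref{om} holds if $x_2$ is large and $N$ is small. We fix $x_2$ and $\Lambda$ first, and then take $\alpha+N$ small.

\textbf{Step 3: The regions where $\omega=1$.} By \eqref{D} and \eqref{mult},
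\[
D=B(\mathsf u,v_j,k)+\tfrac12\chi'V(\check u)(\ep E^2+b^2)+\Lambda\mathbf 1_{\{x>a't\}}(P_{v_j}+a'e_{v_j})+O(\Gamma_j)|Z|^2,
\]
and $P_{v_j}+a'e_{v_j}\ge(a'-a)e_{v_j}\ge c|Z|^2$. There are three regions to consider.
\begin{itemize}
\item If $x\le x_2$, then $|\mathsf u-\tilde u|=|\check u-u_*|\le C(\alpha x_2+N)$. By \eqref{near}, the first two terms add up to at least $2c_0|Z|^2$.
\item If $\ep\ge\ep_c$ and $x>\max\{x_2,a't\}$, then the third term dominates the first two when $\Lambda$ is large.
\item On $\Omega$ in Case B we have $\chi=1$. The triple $(\mathsf u,v_j,k)$ is within $C(x_2^{-1}+N)$ of the compact admissible set $\{(u,V(u),k_\infty):u\in I\}$.
\end{itemize}
In each region $D\ge c|Z|^2-C\Gamma_j|Z|^2$, which implies \eqref{Dlow}.

\textbf{Step 4: The region $\Omega$ in Case A.} Here $v_j=\check u$, $W_t=0$ and $W_x/W=k=\omega$. The constants in this step do not depend on $x_2$. Put $\check J=E+\check ub$ and write
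\[
D[Z]=\check J^2+(\tilde u-u_*)b\check J+G[Z].
\]
The quadratic form $G$ has coefficients of size $O(k+\Gamma_j)$. Thus
\[
G[Z]=G[(-\check ub,b)]+O\big((k+\Gamma_j)|\check J||Z|\big).
\]
At the vector $(-\check ub,b)$ we have $e_{\check u}=\frac12(1-\ep\check u^2)b^2$ and $P_{\check u}=-\check ue_{\check u}$. The last two terms of \eqref{D} then add up to $\check u_xe_{\check u}+\ep\check u(\check u_t+\check u\check u_x)b^2$. The second summand is cancelled by the derivatives of the factor $(1-\ep\check u^2)^{-1}$ in $m_j$. What remains is
\begin{equation}\label{key}
G[(-\check ub,b)]=\frac12(1-\ep\check u^2)b^2\left\{\frac{\check\rho_t+(\check\rho\check u)_x}{\check\rho}-\frac{\bar\rho_t+\check u\bar\rho_x}{\bar\rho}-\check uk\right\}.
\end{equation}

The first term in braces vanishes for $j=0$. For $j=1$ we have $\rho=\check\rho+\tilde\rho-\rho_*$ and $u=\check u+\tilde u-u_*$, so conservation of mass gives
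\[
|\check\rho_t+(\check\rho\check u)_x|\le C\big(|\tilde U_x|+|\tilde U-U_*|\Gamma_1\big)\le C\big((1+x)^{-2}+\Gamma_1^2\big).
\]
For the second term, Lemma \ref{l:rare}(i) gives
\[
-\frac{\bar\rho_t+\check u\bar\rho_x}{\bar\rho}=\Big(1-\frac{j\psi}{c_s(\bar\theta)}\Big)\bar u_x\ge\frac12\bar u_x.
\]
For the third, Lemma \ref{l:rare}(ii) gives $\check u\le u_*/2$ when $x\le c\tau$, while $k\le C\tau^{-3/2}$ when $x\ge c\tau$. Hence $-\check uk\ge\frac12|u_*|k-C\tau^{-3/2}$. Using $|\tilde u-u_*|^2+k^2\le C(1+x)^{-2}$ and Young's inequality, we obtain
\[
D[Z]\ge\tfrac12\check J^2+c(k+\bar u_x)b^2-C\big((1+x)^{-2}+\Gamma_j^2+\tau^{-3/2}\big)|Z|^2.
\]
Finally, we have
\[
|Z|^2\le C(\check J^2+b^2),\qquad(E+\mathsf ub)^2\le2\check J^2+C(1+x)^{-2}b^2,\qquad(1+x)^{-2}\le x_2^{-1/2}k.
\]
This gives \eqref{Dlow} when $x_2$ is large.
\end{proof}

Write $\|y\|_W^2=\int W|y|^2$, and set
\begin{gather*}
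\mathcal Y=\|Z\|_W^2+\|Z_t\|_W^2,\qquad\Upsilon=\tau^{-3/2}+\|(\Phi_t,\Phi_x)\|^2,\\
\mathcal D_0=\|J\|_W^2+\|\sqrt{\omega+\bar u_x}\,Z\|_W^2+|Z(0,t)|^2.
\end{gather*}
Since $E_x=b_t$ and $b_x=\ep E_t+J$, the quantity $\mathcal Y$ is equivalent to $\|Z\|_W^2+\|Z_x\|_W^2$. In particular, $\sup_xW|Z|^2\le C\mathcal Y$, and so
\begin{equation}\label{Gam}
\int W(\Gamma_1^2+\tau^{-3/2})|Z|^2+\int W(\Gamma_0^2+\tau^{-3/2})|Z_t|^2\le C\Upsilon\mathcal Y.
\end{equation}

\begin{lemma}\label{l:Z0}
If $\alpha+N$ is small, depending on $\ep$ and the layer, then
\begin{equation}\label{Z0}
\ddt\int m_1e_{v_1}[Z]+c\mathcal D_0\le C\Upsilon\mathcal Y.
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{id} with $(m,v,\mathsf u)=(m_1,v_1,u)$ and $S=0$. Since $f(0,t)=0$, the boundary term on the left is $(m_1P_{v_1})(0,t)\ge c|Z(0,t)|^2$. Now apply \eqref{Dlow} and \eqref{Gam}.
\end{proof}

For the fluid we follow the energy method of \cite{KNNZ,Qin}. We give the proofs because we need constants independent of $\ep$, and no additive term $C\delta$ in \eqref{apa}. Let $\Psi(y)=y-1-\ln y$ and
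\[
\eta=\frac12\psi^2+R\hat\theta\,\Psi\Big(\frac{\hat\rho}\rho\Big)+c_v\hat\theta\,\Psi\Big(\frac\theta{\hat\theta}\Big),\qquad H=\rho u\eta+(p-\hat p)\psi-\mu\psi\psi_x-\kappa\frac{\zeta\zeta_x}\theta.
\]
On compact sets of states, $\eta$ is equivalent to $|\Phi|^2$. The Appendix shows that
\begin{equation}\label{ent}
(\rho\eta)_t+H_x+\mu\frac{\hat\theta}\theta\psi_x^2+\kappa\frac{\hat\theta}{\theta^2}\zeta_x^2+\hat u_xQ_1+\hat\theta_xQ_2=-\psi bJ+\frac\zeta\theta J^2+\mathcal R,
\end{equation}
where
\begin{gather}
Q_1=\hat\rho\psi^2+\frac{(\gamma-1)R\hat\theta}{2\hat\rho}\phi^2+\frac{R\hat\rho}{2\hat\theta}\zeta^2,\qquad Q_2=\psi\Big(\frac{c_v\hat\rho}{\hat\theta}\zeta-R\phi\Big),\nonumber\\
|\mathcal R|\le C\Big(|(\hat u_x,\hat\theta_x)|\big(|\Phi|^3+|\Phi||(\psi_x,\zeta_x)|\big)+(|\hat U_{xx}|+|\hat U_x|^2)|\Phi|^2+|r||\Phi|\Big).\label{rem}
\end{gather}

\begin{lemma}\label{l:F0}
If $N$ is small, independently of $\ep$, then
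\begin{equation}\label{F0}
\sup_{t\le T}\|\Phi\|^2+\int_0^T\big(\phi^2(0,t)+\|(\psi_x,\zeta_x)\|^2\big)\dd t\le C(\|\Phi_0\|^2+\mathcal A+F).
\end{equation}
\end{lemma}

\begin{proof}
With $\hat c=c_s(\hat\theta)$, we have
\[
Q_1+\Theta(\hat\theta)Q_2=\frac{\hat p}2\left[\gamma\frac{\psi^2}{\hat c^2}+(\gamma-1)\Big(\frac\phi{\hat\rho}-\frac\psi{\hat c}\Big)^2+\Big(\frac\zeta{\hat\theta}+\frac\psi{\hat c}\Big)^2\right]\ge c|\Phi|^2.
\]
Lemma \ref{l:err} and Young's inequality therefore give
\[
\hat u_xQ_1+\hat\theta_xQ_2-\mathcal R\ge\beta(c-C|\Phi|)|\Phi|^2-CA-\frac12\Big(\mu\frac{\hat\theta}\theta\psi_x^2+\kappa\frac{\hat\theta}{\theta^2}\zeta_x^2\Big).
\]
The first term on the right is nonnegative for small $N$. At the boundary, $-H(0,t)=|u_-|(\rho\eta)(0,t)\ge c\phi^2(0,t)$. Integrating \eqref{ent} proves \eqref{F0}.
\end{proof}

\subsection{High-order energy estimates}\label{s:high}

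\begin{lemma}\label{l:Z1}
If $\alpha+N$ is small, depending on $\ep$ and the layer, then
\begin{equation}\label{Z1}
\sup_{t\le T}\mathcal Y+\int_0^T\big(\mathcal D_0+\|Z_t\|_W^2\big)\dd t\le C\|e^{Kx}Z_0\|_{H^1}^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $Z_t$ satisfies the same boundary condition as $Z$. It solves \eqref{lin} with $\mathsf u=\hat u$ and $S=-u_tb-\psi b_t$. Put
\[
\mathcal D_1=\|E_t+\hat ub_t\|_W^2+\|\sqrt\omega Z_t\|_W^2+|Z_t(0,t)|^2.
\]
By \eqref{om} and \eqref{bl1}, $|v_0-\hat u|^2\le C\omega$, so $\|E_t+v_0b_t\|_W^2\le C\mathcal D_1$. The layer is stationary, so $|u_t|\le C\Gamma_1$. We integrate \eqref{id} for $Z_t$ with the multiplier $(m_0,v_0)$. By \eqref{Dlow}, \eqref{Gam} and Young's inequality,
\begin{equation}\label{Zt}
\ddt\int m_0e_{v_0}[Z_t]+c\mathcal D_1\le C\Upsilon\mathcal Y+CN^2\|Z_t\|_W^2.
\end{equation}

To control all of $Z_t$, we use the following consequence of the Maxwell equations:
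\[
(Eb_x)_t-(Eb_t)_x+b_t^2-\ep E_t^2=JE_t.
\]
Multiplying by $W$ and integrating gives
\[
\ddt\int WEb_x+\int W(b_t^2-\ep E_t^2)=-(Eb_t)(0,t)+\int\big(WJE_t+W_tEb_x-W_xEb_t\big).
\]
By \eqref{om},
\[
b_t^2-\ep E_t^2\ge c|Z_t|^2-C\big((E_t+\hat ub_t)^2+\omega|Z_t|^2\big).
\]
Using \eqref{W} and $b_x=\ep E_t+J$, we deduce
\begin{equation}\label{cross}
\ddt\int WEb_x+c\|Z_t\|_W^2\le C(\mathcal D_0+\mathcal D_1).
\end{equation}

For a small fixed $\lambda>0$, the functional
\[
\mathcal E=\int\big(m_1e_{v_1}[Z]+m_0e_{v_0}[Z_t]+\lambda WEb_x\big)
\]
is equivalent to $\mathcal Y$. We add \eqref{Z0}, \eqref{Zt} and $\lambda$ times \eqref{cross}, and take $N^2$ small compared with $\lambda$. This gives
\[
\mathcal E'+c\big(\mathcal D_0+\|Z_t\|_W^2\big)\le C\Upsilon\mathcal E.
\]
Since $\int_0^T\Upsilon\dd t\le2\alpha^{1/2}+N^2\le3$ and $\mathcal Y(0)\le C\|e^{Kx}Z_0\|_{H^1}^2$, Gronwall's inequality proves \eqref{Z1}.
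\end{proof}

\begin{lemma}\label{l:F1}
If $N$ is small, independently of $\ep$, then
\begin{equation}\label{F1}
\sup_{t\le T}\|\Phi_x\|^2+\int_0^T\|(\phi_x,\psi_{xx},\zeta_{xx},\Phi_t)\|^2\dd t\le C(\|\Phi_0\|_{H^1}^2+\mathcal A+F).
\end{equation}
\end{lemma}

\begin{proof}
Let $y=\mu\phi_x/\rho^2$. Differentiating the first equation of \eqref{pert} and using $\dot\rho=-\rho u_x$, we find
\[
\rho\dot y+\mu\psi_{xx}=S_4:=-\frac\mu\rho\big(2\hat\rho_x\psi_x+\hat u_{xx}\phi+\hat\rho_{xx}\psi+r_{1x}\big).
\]
By Lemma \ref{l:err}, $S_4^2+|\psi S_4|\le C(A+\psi_x^2)$. Multiply this equation by $y+\psi$ and the second equation of \eqref{pert} by $y$, and add:
\[
\Big(\rho\big(\tfrac12y^2+y\psi\big)\Big)_t+\Big(\rho u\big(\tfrac12y^2+y\psi\big)+\mu\psi\psi_x\Big)_x+y(p-\hat p)_x=\mu\psi_x^2+(y+\psi)S_4+y(S_2-Jb).
\]
Here $(p-\hat p)_x=R(\theta\phi_x+\rho\zeta_x+\hat\rho_x\zeta+\hat\theta_x\phi)$. After integration, the boundary term on the left is $\frac12|u_-|(\rho y^2)(0,t)\ge0$. Hence
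\[
\ddt\int\rho\big(\tfrac12y^2+y\psi\big)+c\|\phi_x\|^2\le C\Big(\|(\psi_x,\zeta_x)\|^2+\int A+\|Z\|_{L^\infty}^2\|J\|^2\Big).
\]
Together with \eqref{F0}, this bounds the terms with $\phi_x$ in \eqref{F1}.

Next, multiply the last two equations of \eqref{pert} by $-\psi_{xx}/\rho$ and $-\zeta_{xx}/\rho$. We integrate by parts only in the terms with $\psi_t$ and $\zeta_t$, which vanish at $x=0$. Since $|J|\le C|Z|$, we get
\[
\ddt\big(\|\psi_x\|^2+c_v\|\zeta_x\|^2\big)+c\|(\psi_{xx},\zeta_{xx})\|^2\le C\Big(\|\Phi_x\|^2+\|\psi_x\|_{L^4}^4+\int A+\|Z\|_{L^\infty}^2\|J\|^2\Big).
\]
We have $\|\psi_x\|_{L^4}^4\le2\|\psi_x\|^3\|\psi_{xx}\|\le N^2\|(\psi_x,\psi_{xx})\|^2$, and the part with $\psi_{xx}$ can be absorbed on the left. Integration in time bounds all the remaining terms in \eqref{F1} except $\Phi_t$. The bound on $\Phi_t$ then follows from \eqref{pert}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ap}]
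Add \eqref{F0} and \eqref{F1}, and insert \eqref{err2}. For small $\delta+N^2$, the last term of \eqref{err2} is absorbed. This proves (a).

Lemma \ref{l:Z1} bounds the first two terms of \eqref{apb}. For the third we use the identity of \cite{YZ}, which is \eqref{id} with $(m,v,\mathsf u)=(1,\hat u,u)$ and $S=0$:
\[
\psi bJ=(e_{\hat u})_t-(P_{\hat u})_x+J^2+\tfrac12\hat u_x(\ep E^2+b^2)-\ep\hat u_tEb.
\]
We need no sign for any term here. Since $|\hat u_x|+|\hat u_t|\le C(\omega+\bar u_x)$ and $W\ge1$,
\[
\Big|\int_0^t\!\!\int\psi bJ\dd t'\Big|\le C\sup_{[0,T]}\|Z\|^2+C\int_0^T\mathcal D_0\dd t',
\]
and \eqref{Z1} completes the proof of (b).
\end{proof}

\subsection{Growth of narrow pulses}\label{s:inst}

\noindent Let $\ep\ge\ep_c$. Choose $U^\circ\in\{U_*,U_+\}$ with $|u^\circ|\ge a$, and let $\iota$ be the sign of $u^\circ$. Fix an even function $\xi\in C_c^\infty(-1,1)$ with $0\le\xi\le1$ and $\xi=1$ on $[-\frac12,\frac12]$. For a large integer $n$, put
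\begin{gather*}
L=n^{3/2},\qquad\ell=n^{5/4},\qquad h=n^{-12},\qquad\sigma=\frac a2\Big(|u^\circ|+\frac1n-a\Big)\ge\frac a{2n},\\
U^n=\Big(\rho^\circ,u^\circ+\frac\iota n,\theta^\circ\Big),\qquad Z^n(x)=h^{2s}\,\xi\Big(\frac{x-3L}h\Big)(-\iota a,1).
\end{gather*}
Define $T_n$ by $h^{2s}e^{\sigma T_n}=n$. Then $T_n\le Cn\ln n$. Constants may now depend on $s$, but not on $n$.

\begin{lemma}\label{l:pulse}
For each $M_0\ge1$ there are $n_0$, $c$ and $C$ such that the following holds for $n\ge n_0$. Suppose that a solution on $[0,T]$, with $T\le T_n$, satisfies
\begin{equation}\label{M0}
M_0^{-1}\le\rho,\theta\le M_0,\qquad|u|\le M_0,
\end{equation}
and that $(U_0,Z_0)=(U^n,Z^n)$ for $|x-3L|\le L$. Then, for $t\le T$,
\begin{equation}\label{pulse}
\|Z(t)\|_{L^2(|x-3L|\le L/2)}\le Cn^{-5},\qquad\|Z(t)\|_{L^\infty}\ge ch^{2s}e^{\sigma t}.
\end{equation}
\end{lemma}

\begin{proof}
We move the point $3L$ to the origin and work in $|x|\le L$. The equations are invariant under $(x,u,E)\mapsto(-x,-u,-E)$, so we may assume $\iota=1$. Then $f=h^{2s}\xi(x/h)$ and $g=0$ at $t=0$. For large $n$ we have $(1+a)T_n+h\le\ell\le L/4$. By finite speed of propagation, the restriction of $Z$ to $|x|\le L/2$ is supported in $|x|\le at+h\le\ell$. All spatial integrals below are over $|x|\le L/2$.

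In this proof $\Phi=(\phi,\psi,\zeta)$ denotes $U-U^n$. With $\sigma'=\sigma+a^2$, \eqref{fg} becomes
\begin{equation}\label{fgn}
f_t+af_x=-(g_t-ag_x)=\sigma f+\sigma'g+\frac a2\psi(f+g).
\end{equation}
Let $\varpi(t)=\max_{|x|\le\ell}|\psi(x,t)|$, and let $T'\le T$ be maximal with
\begin{equation}\label{boot}
\int_0^{T'}\varpi\dd t\le\frac1n.
\end{equation}

\textbf{Step 1: The field stays small in $L^2$.} Put $\mathcal G=\int(\sigma f^2+\sigma'g^2)$. By \eqref{fgn},
\[
\frac12\mathcal G'=\int(\sigma^2f^2-\sigma'^2g^2)+\frac a2\int\psi(f+g)(\sigma f-\sigma'g)\le(\sigma+C\sigma^{-1/2}\varpi)\mathcal G.
\]
We have $\sigma^{-1/2}\le Cn^{1/2}$ and $\mathcal G(0)\le2\sigma h^{4s+1}$. Thus, for $t\le T'$,
\begin{equation}\label{L2}
\int|Z|^2\le C\sigma^{-1}\mathcal G\le Ch^{4s+1}e^{2\sigma t}\le Cn^2h=Cn^{-10}.
\end{equation}

\textbf{Step 2: The fluid hardly reacts.} We use \eqref{ent} with the constant state $U^n$ in place of $\hat U$. Then $\hat u_x=\hat\theta_x=\mathcal R=0$. By \eqref{M0}, the right-hand side is at most $C|Z|^2$, and $|H|\le C|\Phi|^2+C|\Phi||(\psi_x,\zeta_x)|$. The weight $\vartheta(x)=\xi(2x/L)^2e^{-|x|/\ell}$ satisfies
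\[
|\vartheta'|+\frac{(\vartheta')^2}\vartheta\le\frac C\ell\vartheta+Ce^{-L/(4\ell)}\qquad\text{where }\vartheta>0.
\]
Multiplying \eqref{ent} by $\vartheta$ and using \eqref{L2}, we get, for $t\le T'$,
\[
\ddt\int\vartheta\rho\eta+c\int\vartheta\psi_x^2\le\frac C\ell\int\vartheta\rho\eta+CLe^{-n^{1/4}/4}+Cn^{-10}.
\]
Initially $\vartheta\eta=0$, and $T'\le\ell$. Hence
\[
\sup_{t\le T'}\int\vartheta\psi^2+\int_0^{T'}\!\!\int\vartheta\psi_x^2\dd t\le C\ell n^{-10}.
\]
As $\vartheta\ge e^{-1}$ on $[-\ell,\ell]$, the Sobolev inequality gives $\int_0^{T'}\varpi^2\dd t\le C\ell^2n^{-10}$. Therefore $\int_0^{T'}\varpi\dd t\le C\ell^{3/2}n^{-5}\le1/(2n)$ for large $n$. This forces $T'=T$, and \eqref{L2} is the first claim in \eqref{pulse}.

\textbf{Step 3: The pulse grows.} Let $f^\sharp(t)$ and $g^\sharp(t)$ be the maxima of $|f|$ and $|g|$ on the strip $\{(x,t'):|x-at'|\le h,\ 0\le t'\le t\}$. Follow a characteristic of $g$ backward from a point of this strip. Within time $h/a$, and without leaving the strip, it meets either $t'=0$ or the front $x=at'+h$. There $g=0$. Thus $g^\sharp\le Ch(f^\sharp+g^\sharp)$, and so $g^\sharp\le Chf^\sharp$.

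In the strip, \eqref{fgn} now gives
\[
|f_t+af_x-\sigma f|\le C(\varpi+h)f^\sharp.
\]
By \eqref{boot}, $\int_0^T(\varpi+h)\dd t\le2/n$. Integration along characteristics and Gronwall's inequality give $f^\sharp(t)\le2h^{2s}e^{\sigma t}$. Integrating once more along $x=at$, we find
\[
|e^{-\sigma t}f(at,t)-h^{2s}|\le Ch^{2s}/n.
\]
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inst}]
Set
\[
\Phi^n(x)=\xi\Big(\frac{x-3L}{2L}\Big)\big(U^n-\hat U(x,0)\big).
\]
For large $n$, $(\Phi^n,Z^n)$ is smooth and supported in $(L,5L)$. The corresponding initial data are as required in Lemma \ref{l:pulse}. Moreover,
\[
\|(1+x)^sZ^n\|_{H^s}\le CL^sh^{s+1/2},\qquad\|\Phi^n\|_{H^s}\le Cn^{-1/4}+C\|\hat U(\cdot,0)-U^\circ\|_{H^s(L,5L)}.
\]
Write $\hat U(\cdot,0)-U^\circ=(\tilde U-U_*)+(\bar U(\cdot,0)-U^\circ)$. By Lemma \ref{l:layer}, the norm of the first summand in $H^s(L,5L)$ tends to zero as $n\to\infty$. If $U^\circ=U_+$, so does that of the second for each fixed $\alpha$, because it decays exponentially with all its derivatives. If $U^\circ=U_*$, the norm of the second summand tends to zero as $\alpha\to0$ for each fixed large $n$.

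(i) Take $(\Phi_0,Z_0)=(\Phi^n,Z^n)$. If $U^\circ=U_+$, first take $\alpha$ small and then $n$ large. If $U^\circ=U_*$, first take $n$ large and then $\alpha$ small. In either case we can arrange \eqref{tiny}, $\|Z_0\|_{L^\infty}<M$ and
\[
C_0\big(\|\Phi_0\|_{H^1}^2+\alpha^{1/4}\big)\le\nu_2^2/8.
\]
The further conditions on $n$ imposed below do not involve $\alpha$.

Let $T$ be the supremum of the times $t\le T_n$ such that the solution exists on $[0,t]$, $N(t)\le\nu_2$, and $\|Z\|_{L^\infty}\le M$ on $[0,t]$. Before time $T$, \eqref{M0} holds with a fixed $M_0$, and the whole field is supported in $|x-3L|\le\ell$. Lemma \ref{l:pulse} gives $F(t)\le C(1+M^2)T_nn^{-10}$. For large $n$, \eqref{apa} then yields $N(t)\le\nu_2/2$ for all $t<T$.

In particular, $u_tb\in L^2(\R_+\times(0,T))$. Apply \eqref{id} to $Z_t$ with $(m,v,\mathsf u)=(1,0,u)$ and $S=-u_tb$. By Gronwall's inequality, $\|Z_t\|$ is bounded on $[0,T)$, and hence so is $\|Z\|_{H^1}$. The solution therefore extends beyond $T$. By the definition of $T$, either $\|Z(T)\|_{L^\infty}=M$ or $T=T_n$. In the second case \eqref{pulse} gives $\|Z(T)\|_{L^\infty}\ge cn\ge M$ for large $n$.

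(ii) Take $U^\circ=U_+$ and fix $\alpha$. Choose large integers $n_i$ with $n_{i+1}\ge3n_i$, increasing so fast that
\[
(\Phi_0,Z_0)=\sum_{i\ge1}(\Phi^{n_i},Z^{n_i})
\]
satisfies \eqref{tiny}. The summands have disjoint supports. Suppose that a global solution satisfies \eqref{conv}. Then $Z$ is bounded on $\R_+\times[0,\infty)$, and \eqref{M0} holds for all times with some $M_0$. Lemma \ref{l:pulse} applies for all large $i$ and gives $\|Z(T_{n_i})\|_{L^\infty}\ge cn_i\to\infty$. This is a contradiction.
\end{proof}

\section{Appendix: Derivation of the relative entropy identity}

\noindent We verify \eqref{ent} for any smooth reference state $\hat U$ with residual $r$, assuming that $U$ and $\hat U$ lie in a compact set of states. By the definition of $r$,
\[
\frac{\dot{\hat\rho}}{\hat\rho}-\frac{\dot\rho}\rho=\psi_x+\frac{\hat\rho_x\psi+r_1}{\hat\rho},\qquad\dot{\hat\theta}=-(\gamma-1)\hat\theta\hat u_x+\hat\theta_x\psi+\frac{\kappa\hat\theta_{xx}+\mu\hat u_x^2+r_3}{c_v\hat\rho}.
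\]
Using $\Psi(y)-(y-1)^2/y=-\Psi(1/y)$, we obtain
\begin{align*}
(\rho\eta)_t+(\rho u\eta)_x=\rho\dot\eta={}&\psi\rho\dot\psi+\frac\zeta\theta c_v\rho\dot\zeta-R\hat\theta\phi\Big(\psi_x+\frac{\hat\rho_x\psi+r_1}{\hat\rho}\Big)\\
&+\rho\dot{\hat\theta}\Big[R\Psi\Big(\frac{\hat\rho}\rho\Big)-c_v\Psi\Big(\frac{\hat\theta}\theta\Big)\Big].
\end{align*}
Now insert \eqref{pert}. Since $p-\hat p=R\rho\zeta+R\hat\theta\phi$, the pressure terms combine to $-((p-\hat p)\psi)_x$. The diffusion terms are
\[
\mu\psi\psi_{xx}+\frac\zeta\theta(\kappa\zeta_{xx}+\mu\psi_x^2)=\Big(\mu\psi\psi_x+\kappa\frac{\zeta\zeta_x}\theta\Big)_x-\mu\frac{\hat\theta}\theta\psi_x^2-\kappa\frac{\hat\theta}{\theta^2}\zeta_x^2+\kappa\frac{\hat\theta_x\zeta\zeta_x}{\theta^2}.
\]
The field contributes $-\psi bJ+\zeta J^2/\theta$. The terms that are linear in $\hat U_x$ and contain no derivative of $\Phi$ are
\[
R\hat\theta_x\phi\psi-\rho\hat u_x\psi^2-\frac{\rho\zeta}\theta\big(R\hat u_x\zeta+c_v\hat\theta_x\psi\big)+\rho\big(\hat\theta_x\psi-(\gamma-1)\hat\theta\hat u_x\big)\Big[R\Psi\Big(\frac{\hat\rho}\rho\Big)-c_v\Psi\Big(\frac{\hat\theta}\theta\Big)\Big].
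\]
The square bracket equals $R\phi^2/(2\hat\rho^2)-c_v\zeta^2/(2\hat\theta^2)+O(|\Phi|^3)$. Hence the last display equals
\[
-\hat u_xQ_1-\hat\theta_xQ_2+O\big(|(\hat u_x,\hat\theta_x)||\Phi|^3\big).
\]
Every remaining term is bounded by the right-hand side of \eqref{rem}. This proves \eqref{ent}.

\end{document}
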